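\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
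\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pdim}{pdim}

\title[Projective dimension in higher degree]{Projective dimension over twisted commutative algebras of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a finitely generated module over a free twisted commutative algebra $A$. Sam and Snowden showed that the projective dimension of $M(\bC^n)$ is eventually linear in $n$ if $A$ is generated in degree one. We show that in higher degree this function can encode arbitrary Diophantine equations. In degree two there is a module that is Cohen--Macaulay exactly when $n$ is prime, and it is undecidable whether the projective dimension is eventually polynomial. There is an irreducible $\GL$-variety whose depth is $n+1$ plus the least prime factor of $n$. On the other hand, we show that depth is eventually linear, in every degree, if the partitions in $M$ have a bounded number of rows.
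\end{abstract}

\maketitle

\section{Introduction}

Fix a finite length polynomial functor $P$ with no constant term, and let $A=\Sym(P)$. The variables of the polynomial ring $A(\bC^n)$ are the coordinates of a tuple of tensors on $\bC^n$, such as a $d\times n$ matrix or a cubic form. A finitely generated $\GL$-equivariant $A$-module $M$ provides a module $M(\bC^n)$ over each of these rings. Since a finite amount of data governs the whole sequence, one expects its invariants to depend on $n$ in a simple way.

For $d\times n$ matrices, Le, Nagel, Nguyen, and R\"omer \cite{LNNR} conjectured that projective dimension is eventually linear along any chain of ideals invariant under the symmetric groups. Sam and Snowden \cite{SS} proved the corresponding statement for $\GL$-equivariant modules over $\bC$, and Ganapathy \cite{Ga} proved it in positive characteristic when $d=1$. For tensors of higher order, the underlying geometry is known to be just as uniform. Invariant closed subsets satisfy the descending chain condition \cite{Dr}, their dimensions are eventually polynomial in $n$ \cite{BDES}, and there are algorithms that pass between equations and parametrizations \cite{BDR}. It is thus natural to expect that the projective dimension of $M(\bC^n)$ is eventually polynomial for all $P$ and $M$.

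Our main result (Theorem~\ref{thm:main}) shows that this expectation is false, and that projective dimension can encode any Diophantine equation. It has the following consequences.
\begin{itemize}
\item In degree two, there is a module $M$ such that $M(\bC^n)$, for $n\ge2$, is Cohen--Macaulay if and only if $n$ is prime (Example~\ref{ex:primes}).
\item Every function defined by a Diophantine equation with polynomially bounded unknowns is a depth function, up to adding a power of $n$ (Corollary~\ref{cor:univ}). Examples are $\lceil\sqrt n\,\rceil$, $\lceil\sqrt2\,n\rceil$, and the least prime factor of $n$.
\item The same functions occur for coordinate rings of irreducible varieties of tensors (Theorem~\ref{thm:prime}).
\item Over one fixed algebra generated in degrees $\le2$, no algorithm decides whether the projective dimension of a module is eventually polynomial (Theorem~\ref{thm:undec}).
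\end{itemize}

We also identify the property of degree one that accounts for the theorem of \cite{SS}. If the partitions in $M$ have a bounded number of rows, then the depth of $M(\bC^n)$ is eventually linear, whatever the degree of $P$ (Theorem~\ref{thm:bounded}). This covers, for instance, all secant varieties of Veronese varieties, and it gives a short new proof of the main theorem of \cite{SS}. The modules of Theorem~\ref{thm:main} only just miss this hypothesis: all of their partitions satisfy $\lambda_5\le4$. Finally, the theorem of \cite{SS} fails in positive characteristic (Theorem~\ref{thm:charp}).

Several ideas come from earlier work. Cutkosky and Srinivas \cite{CS} used degree zero line bundles on curves to produce irregular dimension functions; we use a singular rational curve in a similar way. We pass from cohomology to depth with Segre products, as in Goto--Watanabe \cite{GW}, and from modules to prime ideals with a variant of the Rees-like algebras of McCullough and Peeva \cite{MP}. The Grassmannian in \S\ref{s:bounded} was used by Landsberg and Weyman \cite{LW}, and by Oeding \cite{Oe}, to propagate the Cohen--Macaulay property.

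Two questions remain open here. Our examples in degree two differ from a polynomial by at most one, and we do not know whether the difference can be unbounded in that degree. We also do not treat the case where $P$ is irreducible.

\section{Set-up}

We work over $\bC$, except where another field is named. See \cite{expos} for background on polynomial functors. We write $\bV$ for the identity functor and $\bS_\lambda$ for the Schur functors. A {\bf twisted commutative algebra (tca)} is a commutative algebra in the category of polynomial functors, and its modules are taken in the same category. A module is {\bf finitely generated} if some finite length subfunctor generates it.

Let $A=\Sym(P)$, where $P$ has finite length and no constant term, and let $M$ be a finitely generated $A$-module. We write $\depth_M(n)$ for the depth of $M(\bC^n)$ at the homogeneous maximal ideal $\fm$ of $A(\bC^n)$, and $\pdim_M(n)$ for its projective dimension. If $M(\bC^n)\ne0$, then the Auslander--Buchsbaum formula gives
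\begin{equation}\label{eq:AB}
\pdim_M(n)=\dim P(\bC^n)-\depth_M(n).
\end{equation}
The first term on the right is a polynomial in $n$, so it suffices to study depth.

We put $\bN=\{0,1,2,\ldots\}$. For $x\in\bN^r$ we let $|x|=x_1+\cdots+x_r$. The standard basis of $\bN^r$ is $\epsilon_1,\ldots,\epsilon_r$, and $\epsilon_0=0$. The {\bf Segre product} of graded spaces is $E\#F=\bigoplus_mE_m\otimes F_m$.

It is not known whether $A$ is noetherian in general. The following observation, which is essentially in \cite{NSS}, is enough for our purposes. We say that a polynomial functor {\bf lies in a hook} if there is an $s$ such that $\lambda_{s+1}\le s$ for all of its constituents $\bS_\lambda$.

\begin{lemma}\label{lem:hook}
If $M$ is finitely generated and lies in a hook, then $\Tor_p^A(M,\bC)$ has finite length for all $p$. In particular, $M$ is finitely presented.
\end{lemma}

\begin{proof}
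The functor $T=\Tor^A_p(M,\bC)$ is a subquotient of $\lw^pP\otimes M$, so it lies in a hook by the Littlewood--Richardson rule. Recall that $\bS_\lambda$ is nonzero on the super vector space $U=\bC^{s|s}$ exactly when $\lambda_{s+1}\le s$ \cite{BR}. Thus, for $s$ large, no constituent of $T$ vanishes on $U$. Now $T(U)$ is a Koszul homology group of a finitely generated module over the noetherian superalgebra $A(U)$, and it is killed by $P(U)$. Hence $T(U)$ is finite dimensional, and $T$ has finite length.
\end{proof}

\section{The key construction}\label{s:key}

In this section we allow any base field $\bk$ (in positive characteristic, use strict polynomial functors). Let $R=\bigoplus R_{x,m}$ be a tca graded by $(x,m)\in\bN^r\times\bN$. Assume that $R$ is generated over $\bk$ by finite length subfunctors $P_i\subset R_{\epsilon_i,1}$, for $0\le i\le r$, with no constant term. Put $R_x=\bigoplus_mR_{x,m}$, and let
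\[
S=\Sym(\bk^2)=\bk[s,t],\qquad A=\Sym\big(\bk^2\otimes(P_0\oplus\cdots\oplus P_r)\big),\qquad A^0=\Sym(\bk^2\otimes P_0).
\]
If $E$ is a graded $S$-module, then $R_x\#E$ is an $A^0$-module.

We call a function $g\colon\bN^r\to\bk$ {\bf admissible} if it has the form
\begin{equation}\label{eq:adm}
g(x)=\phi(\theta^x),\qquad \theta^x=\theta_1^{x_1}\cdots\theta_r^{x_r},
\end{equation}
where $\pi\in\bk[z]$ is monic of some degree $h\ge2$, the $\theta_i$ are units of $\bk[z]/(\pi)$, and $\phi$ is a linear functional on $\bk[z]/(\pi)$. The next theorem builds a finitely generated module that detects the zeros of $g$.

\begin{theorem}\label{thm:key}
Let $g$ be admissible, with $g(0)\ne0$. There is a finitely generated $A$-module $M$, with no constant term, such that $M\cong\bigoplus_{x\in\bN^r}R_x\#E_x$ as an $A^0$-module, where
\begin{equation}\label{eq:split}
E_x\cong\begin{cases}
S(-1)^{h}&\text{if }g(x)\ne0,\\
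S\oplus S(-1)^{h-2}\oplus S(-2)&\text{if }g(x)=0.
\end{cases}
\end{equation}
\end{theorem}

\begin{example}
Take $r=1$, $\pi=z^2$, $\theta_1=1+z$, and $\phi(a+bz)=b-ca$, where $c$ is a positive integer. Then $g(x)=x-c$. In characteristic zero, $E_x$ defines the bundle $\cO(-1)^2$ on $\bP^1$ for all $x\neq c$, and it jumps to $\cO\oplus\cO(-2)$ at $x=c$.
\end{example}

\begin{lemma}\label{lem:poly}
In characteristic zero, every polynomial $g$ is admissible. One can choose $\pi$ and the $\theta_i$ depending only on $r$ and a bound $D\ge1$ for the degree of $g$.
\end{lemma}

\begin{proof}
Let $q=D+1$, and put $h=q^{r+1}$, $\pi=z^h$, $e_i=q^r+q^{i-1}$, and $\theta_i=1+z^{e_i}$. Writing $\binom x\alpha=\prod_i\binom{x_i}{\alpha_i}$, we have
\[
\theta^x=\sum_{\alpha\in\bN^r}\binom x\alpha z^{\alpha\cdot e}.
\]
If $|\alpha|>D$ then $\alpha\cdot e\ge h$, so the corresponding term vanishes modulo $\pi$. If $|\alpha|\le D$ then the digits of $\alpha\cdot e$ in base $q$ are $\alpha_1,\ldots,\alpha_r,|\alpha|$, so these exponents are distinct and less than $h$. Write $g(x)=\sum_{|\alpha|\le D}c_\alpha\binom x\alpha$. Let $\phi$ send $z^{\alpha\cdot e}$ to $c_\alpha$ for $|\alpha|\le D$, and send the other monomials to zero. Then \eqref{eq:adm} holds.
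\end{proof}

Fix data as in \eqref{eq:adm}, with $g(0)=\phi(1)\ne0$. Let $\tilde E_m\subset\bk[z]$ be the space of polynomials of degree $\le hm$, and put
\[
E_{x,m}=\{p\in\tilde E_m\mid\phi(p\,\theta^x)=0\},\qquad E_x=\bigoplus_{m\ge0}E_{x,m},\qquad \tilde E=\bigoplus_{m\ge0}\tilde E_m.
\]
We make $\tilde E$ a graded $S$-module by letting $s$ and $t$ act from $\tilde E_m$ to $\tilde E_{m+1}$ as multiplication by $1$ and $\pi$. Each $E_x$ is a submodule.

\begin{lemma}\label{lem:split}
The modules $E_x$ satisfy \eqref{eq:split}.
\end{lemma}

\begin{proof}
The module $\tilde E$ is free, with basis $1$ in degree zero and $z,\ldots,z^{h-1}$ in degree one. The submodule $E_x$ is the kernel of the $S$-linear map $\tilde E\to S/(t)=\bk[s]$ sending $p\in\tilde E_m$ to $\phi(p\,\theta^x)s^m$. This map is onto in positive degrees, because $\phi\ne0$ and $\theta^x$ is a unit. It is onto in degree zero if and only if $g(x)\ne0$. In either case the image has projective dimension one, so $E_x$ is free.

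We have $\dim E_{x,m}=hm$ for $m\ge1$, while $\dim E_{x,0}$ is $0$ if $g(x)\ne0$ and $1$ if $g(x)=0$. Thus the Hilbert series of $E_x$, in a variable $q$, is
\[
\frac{hq}{(1-q)^2}\qquad\text{or}\qquad\frac{1+(h-2)q+q^2}{(1-q)^2},
\]
respectively. This determines the degrees of a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Put $\theta_0=1$. For $0\le i\le r$, let $u_i$ be the polynomial of degree $<h$ with $u_i\theta_i\equiv1\pmod\pi$. Define an algebra homomorphism $A\to R\otimes\bk[z]$ by
\[
s\otimes y\mapsto y\otimes u_i,\qquad t\otimes y\mapsto y\otimes\pi\qquad(y\in P_i).
\]
Multiplication by $u_i$ and by $\pi$ both carry $E_{x,m}$ into $E_{x+\epsilon_i,m+1}$. Therefore
\[
M=\bigoplus_{x,m}R_{x,m}\otimes E_{x,m}
\]
is an $A$-submodule of $R\otimes\bk[z]$. It has the stated form over $A^0$ by Lemma~\ref{lem:split}, and it has no constant term because $E_{0,0}=0$.

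It remains to prove finite generation. We claim that
\begin{equation}\label{eq:gen}
E_{x+\epsilon_i,m+1}=u_iE_{x,m}+\pi E_{x,m}\qquad\text{for }m\ge2.
\end{equation}
Let $p$ belong to the left side. Since $u_i$ is a unit modulo $\pi^2$, we can write $p=u_ia+\pi^2b$ with $\deg a<2h$. Then $\deg a\le hm$, and $\deg(\pi b)\le hm$ because $\deg(u_ia)<3h\le h(m+1)$. We have $\phi(a\,\theta^x)=\phi(p\,\theta^{x+\epsilon_i})=0$ and $\phi(\pi b\,\theta^x)=0$. Thus $a$ and $\pi b$ lie in $E_{x,m}$, which proves the claim.

Each $R_{x',m+1}$ is the sum of the products $P_i\cdot R_{x,m}$ with $x+\epsilon_i=x'$. By \eqref{eq:gen}, it follows that $M$ is generated by its pieces with $m\le2$. These form a functor of finite length.
\end{proof}

\begin{remark}\label{rmk:seq}
Let $\tilde M=\bigoplus_xR_x\#\tilde E$. Regard $R$ as an $A$-module by letting $s\otimes y$ act by $y$, and $t\otimes y$ by zero. There is then an exact sequence of finitely generated $A$-modules
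\[
0\to M\to\tilde M\to R\to0,
\]
in which $y\otimes p$, for $y\in R_x$, maps to $\phi(p\,\theta^x)y$. The modules $\tilde M$ and $R$ do not depend on $\phi$.
\end{remark}

\section{Depth and projective dimension}\label{s:depth}

For $g\in\bC[x_1,\ldots,x_r]$, let
\[
Z_g(n)=\{x\in\bN^r\mid g(x)=0,\ |x|=n\}.
\]
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $g\in\bC[x_1,\ldots,x_r]$ satisfy $g(0)\ne0$.
\begin{enumerate}
\item[(a)] There is a finitely presented module $M$ over $\Sym\big(\bV^{\oplus2}\oplus(\bV^{\otimes2})^{\oplus2r}\big)$ such that, for all $n\ge2$, the module $M(\bC^n)$ has Krull dimension $n+1$ and
\[
\depth_M(n)=\begin{cases}n+1&\text{if }Z_g(n)=\emptyset,\\ n&\text{otherwise.}\end{cases}
\]
\item[(b)] There is a finitely presented module $M$ over a free tca finitely generated in degrees $3$ and $4$ such that, for all $n\ge2$, the module $M(\bC^n)$ has Krull dimension $2n$ and
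\[
\depth_M(n)=n+\min\big(\{x_1\mid x\in Z_g(n)\}\cup\{n\}\big).
\]
\end{enumerate}
In both cases $M$ has no constant term, and its constituents $\bS_\lambda$ satisfy $\lambda_5\le4$.
\end{theorem}

\begin{example}\label{ex:primes}
Let $g=(x_1+2)(x_2+2)-x_1-x_2-x_3$. Then $Z_g(n)$ is non-empty exactly when $n$ is composite. So, for $n\ge2$, the module in (a) is Cohen--Macaulay if and only if $n$ is prime. By \eqref{eq:AB}, its projective dimension is $6n^2+n-1$ for prime $n$ and $6n^2+n$ for composite $n$.
\end{example}

\begin{example}\label{ex:lpf}
Let $r=4$ and $g=(x_1-x_3-2)^2+(x_1x_2-|x|)^2$. The elements of $Z_g(n)$ are the vectors $(a,b,a-2,(a-1)(b-2))$ with $n=ab$ and $a,b\ge2$. So the module in (b) has
\[
\depth_M(n)=n+(\text{the least prime factor of }n).
\]
For any $q$, the ratio $\depth_M(n)/n$ has both $1$ and $2$ as limit points along $n\equiv1\pmod q$. Hence neither $\depth_M$ nor $\pdim_M$ is within $o(n)$ of a quasi-polynomial.
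\end{example}

To prove the theorem, we apply Theorem~\ref{thm:key} to two particular algebras. Let $K^k_l\subset\lw^k\otimes\Sym^{l-k}$ be the kernel of the Koszul differential. These functors form a subalgebra of $\lw\otimes\Sym$. For $l>k$, the functor $K^k_l$ is the Schur functor of the hook $(l-k,1^k)$. For $n\ge2$ we have $K^k_l(\bC^n)=\rH^0(\bP^{n-1},\Omega^k(l))$.

Put $R_{x,m}=0$ if $m<|x|$. For $m\ge|x|$, put
\begin{align*}
\text{(a)}\qquad R_{x,m}&=\Sym^{m-|x|}\otimes\lw^{|x|}\otimes\lw^{|x|},\\
\text{(b)}\qquad R_{x,m}&=\Sym^{m-|x|}\otimes\lw^{|x|}\otimes\lw^{|x|-x_1}\otimes K^{x_1}_{2m}.
\end{align*}
We multiply factor by factor, using the Koszul sign rule for the exterior degrees.

\begin{lemma}\label{lem:R}
In both cases, $R$ is a tca generated by the functors $P_i=R_{\epsilon_i,1}$. Its constituents $\bS_\lambda$ satisfy $\lambda_5\le4$.
\end{lemma}

\begin{proof}
The total exterior degree of $R_{x,m}$ is $2|x|$, which is even, so $R$ is commutative.

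For generation, it suffices to show that $P_i\otimes R_{x,m}\to R_{x+\epsilon_i,m+1}$ is onto when $m\ge|x|$. Up to sign, this map is a tensor product of multiplication maps, one for each factor. Each of these has an irreducible target, and each is nonzero, as one sees by multiplying elements in disjoint sets of variables. So each is onto.

Finally, $R_{x,m}$ is a tensor product of at most four Schur functors $\bS_\mu$ with $\mu_2\le1$. The Littlewood--Richardson rule then gives $\lambda_5\le4$.
\end{proof}

In case (a) we have $P_0=\bV$ and $P_i=\bV^{\otimes2}$ for $i\ge1$. In case (b) we have $P_0=\bV\otimes\Sym^2$, $P_1=\bV\otimes\lw^2$, and $P_i=\bV^{\otimes2}\otimes\Sym^2$ for $i\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:poly}, $g$ is admissible. Let $M$ be the module given by Theorem~\ref{thm:key}. Its constituents are constituents of $R$, so it is finitely presented by Lemma~\ref{lem:hook}. Fix $n\ge2$.

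We treat (b) first. The space $R_x(\bC^n)$ is nonzero exactly when $|x|\le n$ and $x_1\le n-1$. Let
\[
Y=\bP^{n-1}\times\bP^{n-1}\times\bP^1,\qquad L=\cO(1,2,1),\qquad \cF_{x,j}=\cO(-|x|)\boxtimes\Omega^{x_1}\boxtimes\cO(-j).
\]
Note that $\rH^0(Y,L)=\bC^2\otimes P_0(\bC^n)$. By Theorem~\ref{thm:key}, the $A^0(\bC^n)$-module $M(\bC^n)$ is a finite direct sum of copies of the modules
\[
N_{x,j}=\bigoplus_{m\in\bZ}\rH^0(Y,\cF_{x,j}\otimes L^m).
\]
Here $x$ ranges over the vectors with $|x|\le n$ and $x_1\le n-1$. If $g(x)\ne0$ then only $j=1$ occurs. If $g(x)=0$ then $j=0$ and $j=2$ both occur, and $j=1$ may occur.

In particular, $M(\bC^n)$ is finite over $A^0(\bC^n)$, so we may compute its dimension and depth over that ring. Each $N_{x,j}$ has dimension $\dim Y+1=2n$. Its depth is $i+1$, where $i$ is the least positive integer such that $\rH^i(Y,\cF_{x,j}\otimes L^m)\ne0$ for some $m$.

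We compute these groups by the K\"unneth formula. The three factors of $\cF_{x,j}\otimes L^m$ are
\[
\cO(m-|x|),\qquad\Omega^{x_1}(2m),\qquad\cO(m-j).
\]
Recall Bott's formula on $\bP^{n-1}$: for $0\le k\le n-1$, the sheaf $\Omega^k(l)$ can have cohomology only in degree $0$ if $l>0$, and only in degree $n-1$ if $l<0$, while $\Omega^k$ has nonzero cohomology exactly in degree $k$. There are three cases.
\begin{itemize}
\item Suppose $m>0$. Then $m-|x|>-n$ and $m-j\ge-1$, so no factor has higher cohomology.
\item Suppose $m<0$. Each factor has cohomology only in its top degree. So only $\rH^{2n-1}$ can be nonzero, and it is nonzero for $m\ll0$.
\item Suppose $m=0$. The third factor is acyclic if $j=1$, so assume that $g(x)=0$ and $j\in\{0,2\}$. Then $x\ne0$, so the first factor is acyclic unless $|x|=n$, in which case it has cohomology in degree $n-1$. Thus there is cohomology exactly when $x\in Z_g(n)$. It lies in degree $n-1+x_1$ if $j=0$, and in degree $n+x_1$ if $j=2$.
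\end{itemize}
Hence the depth of $M(\bC^n)$ is the minimum of $2n$ and the numbers $n+x_1$, for $x\in Z_g(n)$ with $x_1\le n-1$. Allowing $x_1=n$ does not change this minimum. This proves (b).

For (a), omit the middle factor. Now $Y=\bP^{n-1}\times\bP^1$, $L=\cO(1,1)$, and $\cF_{x,j}=\cO(-|x|)\boxtimes\cO(-j)$, where $x$ ranges over all vectors with $|x|\le n$. The dimension is $n+1$. By the same three cases, the only cohomology in a degree strictly between $0$ and $n$ is $\rH^{n-1}(Y,\cF_{x,0})$ for $x\in Z_g(n)$, and this group is nonzero. This proves (a).
\end{proof}

The unknowns in Theorem~\ref{thm:main} are at most $n$. By raising the degree, we can allow any polynomial bound.

\begin{corollary}\label{cor:univ}
Let $G\in\bZ[t,y_1,\ldots,y_k]$ and let $c$ be a positive integer. Suppose that for each $n\ge2$ the equation $G(n,y)=0$ has a solution $y\in\{0,1,\ldots,n^c\}^k$, and let $f(n)$ be the least value of $y_1$ among these solutions. Then there are an integer $e$ and a finitely presented module $M$ with no constant term, over a finitely generated free tca, such that
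\[
\depth_M(n)=n^e+f(n)\qquad\text{for all }n\ge2.
\]
\end{corollary}

\begin{proof}
Choose $e$ so that $kn^c+n\le n^e$ for all $n\ge2$. In the $2k+2$ variables $x=(y,y',v,w)$, with $x_1=y_1$, put
\[
g(x)=G(v+1,y)^2+\sum_{i=1}^k\big(y_i+y_i'-(v+1)^c\big)^2+\big(|x|-(v+1)^e\big)^2.
\]
Then $g(0)\ne0$. An element of $Z_g(n^e)$ has $v=n-1$, and its component $y$ is a solution of $G(n,y)=0$ in $\{0,\ldots,n^c\}^k$. Conversely, every such solution extends to an element of $Z_g(n^e)$, by the choice of $e$.

Let $M'$ be the $\Sym(P')$-module attached to $g$ by Theorem~\ref{thm:main}(b). The composite functor $M=M'\circ\bV^{\otimes e}$ is a finitely presented module over $\Sym(P'\circ\bV^{\otimes e})$. We have $\depth_M(n)=\depth_{M'}(n^e)=n^e+f(n)$.
\end{proof}

For example, the equations $y_1^2=t+y_2$ and $y_1^2=2t^2+y_2$ give $f(n)=\lceil\sqrt n\,\rceil$ and $f(n)=\lceil\sqrt2\,n\rceil$.

\section{Prime ideals}

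The modules of \S\ref{s:depth} are built from rings with many nilpotents. The same depth functions nevertheless occur for varieties.

\begin{theorem}\label{thm:prime}
Let $M$ be a finitely presented module over $A=\Sym(P)$ with no constant term. There is a tca $B$, finitely generated in positive degrees, such that $B(\bC^n)$ is an integral domain for all $n$ and
\[
\depth B(\bC^n)=\depth_M(n)+1\qquad\text{whenever }M(\bC^n)\ne0.
\]
\end{theorem}

\begin{example}
By Example~\ref{ex:lpf}, there is an irreducible $\GL$-variety $X$, in the sense of \cite{BDES}, such that for all $n\ge2$ the depth of $X(\bC^n)$ at the origin is $n+1$ plus the least prime factor of $n$. By \eqref{eq:AB}, the projective dimension of its prime ideal is not within $o(n)$ of a quasi-polynomial.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Choose an exact sequence $0\to N\to A\otimes U\to M\to0$, where $U$ has finite length and no constant term, and $N$ is finitely generated. Let $C=A\otimes\Sym(U)$, and let
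\[
B=A\oplus N\oplus\bigoplus_{j\ge2}A\otimes\Sym^j(U)\ \subset\ C.
\]
This is a subalgebra. It is generated by $P$, the generators of $N$, and the functors $\Sym^2(U)$ and $\Sym^3(U)$. Each $B(\bC^n)$ is a subring of a polynomial ring, and hence a domain.

There is an exact sequence of $B$-modules
\[
0\to B\to C\to M\to0,
\]
where $B$ acts on $M$ through the projection $B\to A$. The polynomial ring $C(\bC^n)$ is finite over $B(\bC^n)$, so its depth as a $B(\bC^n)$-module is $\dim P(\bC^n)+\dim U(\bC^n)$. If $M(\bC^n)\ne0$, this exceeds $\depth_M(n)$. The result now follows from the long exact sequence of local cohomology.
\end{proof}

\section{Undecidability}

A finite presentation over $\bQ$ of an $A$-module is a map $A\otimes U_1\to A\otimes U_0$ defined over $\bQ$, where $U_0$ and $U_1$ have finite length. It is specified by finitely many rational numbers, so it can be the input to an algorithm.

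\begin{theorem}\label{thm:undec}
There is an $r$ such that, for $A=\Sym\big(\bV^{\oplus2}\oplus(\bV^{\otimes2})^{\oplus2r}\big)$, neither of the following can be decided by an algorithm from a finite presentation over $\bQ$ of an $A$-module $M$:
\begin{enumerate}
\item[(a)] whether $\pdim_M(n)$ is a polynomial in $n$ for $n\gg0$;
\item[(b)] whether $M(\bC^n)$ is Cohen--Macaulay for all $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Ma}, there is a polynomial $G\in\bZ[a,x_1,\ldots,x_k]$ such that the set
\[
\Sigma=\{a\in\bN\mid G(a,x_1,\ldots,x_k)=0\text{ has a solution in }\bN^k\}
\]
is not computable. Let $r=k+2$ and
\[
g_a(x)=G(a,x_1,\ldots,x_k)^2+(|x|-2x_{k+1}-2)^2.
\]
Then $g_a(0)\ne0$. Let $M_a$ be the module attached to $g_a$ by Theorem~\ref{thm:main}(a).

If $a\notin\Sigma$, then every $Z_{g_a}(n)$ is empty, so $M_a$ has both properties. If $a\in\Sigma$, then $Z_{g_a}(n)$ is empty for odd $n$ and non-empty for all large even $n$, so $M_a$ has neither property. It thus suffices to compute a presentation of $M_a$ from $a$.

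The $g_a$ have bounded degree. By Lemma~\ref{lem:poly}, we can take $\pi$ and the $\theta_i$ independent of $a$, and $\phi$ is then rational and computable from $a$. In the sequence $0\to M_a\to\tilde M\to R\to0$ of Remark~\ref{rmk:seq}, the last two terms do not depend on $a$, and their $\Tor$ groups have finite length by Lemma~\ref{lem:hook}. So $\Tor_0^A(M_a,\bC)$ and $\Tor_1^A(M_a,\bC)$ vanish above a degree that does not depend on $a$. A presentation of $M_a$ is therefore found by linear algebra over $\bQ$ in a fixed range of degrees.
\end{proof}

\section{Bounded modules}\label{s:bounded}

We now return to an arbitrary $A=\Sym(P)$. Following \cite{expos}, we call a polynomial functor {\bf bounded} if there is a bound on the number of rows of its constituents. This hypothesis rules out all of the behavior above.

\begin{theorem}\label{thm:bounded}
Let $M$ be a nonzero finitely generated $A$-module whose constituents have at most $r$ rows. There are integers $a$ and $b$, with $0\le a\le r$, such that $\depth_M(n)=an+b$ for $n\gg0$. In particular, $\pdim_M$ is eventually polynomial.
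\end{theorem}

\begin{example}
If $P$ has degree one, then $A$ is bounded by the Cauchy identity, and hence so is every finitely generated $A$-module. We thus recover the main theorem of \cite{SS}. For an example in higher degree, take $P=\Sym^d$, and let $B$ be the coordinate ring of the $r$th secant variety of the Veronese variety. A sum of $r$ powers of linear forms involves at most $r$ variables, so the constituents of $B$ have at most $r$ rows. The theorem applies to $B$ and to all finitely generated $B$-modules.
\end{example}

The theorem follows from a description of the local cohomology of $M(\bC^n)$ in terms of that of $M(\bC^r)$. For a dominant weight $\mu\in\bZ^r$ of $\GL_r$, put
\[
a(\mu)=\#\{i\mid i-\mu_i>r\}.
\]
For $n\ge r$, we say that $\mu$ {\bf survives at $n$} if there is no $i$ with $r<i-\mu_i\le n$.

\begin{proposition}\label{prop:loc}
Let $M$ be as in Theorem~\ref{thm:bounded}, and let $n\ge r$. Then $\rH^i_\fm(M(\bC^n))\ne0$ if and only if $i=j+a(\mu)(n-r)$ for some $j$ and some highest weight $\mu$ of $\rH^j_\fm(M(\bC^r))$ that survives at $n$.
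\end{proposition}

\begin{proof}
Let $X$ be the Grassmannian of rank $r$ quotients of $\bC^n$, with tautological quotient bundle $\cQ$. We recall the Borel--Weil--Bott theorem for the bundle $\bS_\mu(\cQ)$ \cite[Corollary~4.1.9]{We}. Consider the sequence
\begin{equation}\label{eq:bott}
(\mu_1+n-1,\ \ldots,\ \mu_r+n-r,\ n-r-1,\ \ldots,\ 1,\ 0).
\end{equation}
If it has a repeated entry, then $\bS_\mu(\cQ)$ has no cohomology. Otherwise, there is exactly one nonzero cohomology group, in the degree given by the number of inversions of \eqref{eq:bott}. This group is the irreducible $\GL_n$-representation of highest weight $\nu$, where $\nu+(n-1,\ldots,0)$ is the decreasing rearrangement of \eqref{eq:bott}.

The sequence \eqref{eq:bott} has no repeated entry exactly when $\mu$ survives at $n$, and it then has $a(\mu)(n-r)$ inversions. Moreover, $\nu$ determines $\mu$: the set of the first $r$ entries of \eqref{eq:bott} is obtained from the set of all entries by deleting $0,\ldots,n-r-1$.

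The sheaf $M(\cQ)$ is a module over $A(\cQ)$, and hence over $A(\bC^n)$. Regard it as a $\GL_n$-equivariant sheaf on $X\times\Spec A(\bC^n)$. Since the constituents of $M$ have at most $r$ rows, $M(\cQ)$ has global sections $M(\bC^n)$ and no higher cohomology. Its cohomology with support in $X\times\{0\}$ is therefore $\rH^\bullet_\fm(M(\bC^n))$. We obtain an equivariant spectral sequence
\[
\mathrm{E}_2^{k,j}=\rH^k(X,\cH^j)\implies\rH^{k+j}_\fm(M(\bC^n)),
\]
where $\cH^j$ is the $j$th local cohomology sheaf of $M(\cQ)$ along $X\times\{0\}$.

Trivializing $\cQ$ locally shows that $\cH^j$ is the sheaf associated to $\cQ$ and the rational $\GL_r$-representation $\rH^j_\fm(M(\bC^r))$. It is thus a direct sum of the bundles $\bS_\mu(\cQ)$, as $\mu$ runs through the highest weights of that representation. Since $\nu$ determines $\mu$, a given irreducible representation of $\GL_n$ occurs in $\mathrm{E}_2^{k,j}$ for at most one value of $k$. Every differential changes $k$, so the spectral sequence degenerates. The proposition follows.
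\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
For $n\ge r$, let $\Pi_n$ be the set of pairs $(j,a(\mu))$, where $\mu$ is a highest weight of $\rH^j_\fm(M(\bC^r))$ that survives at $n$. This set is finite, since $0\le j\le\dim P(\bC^r)$ and $0\le a(\mu)\le r$. It is non-empty, since $M(\bC^n)\ne0$. A weight that survives at $n+1$ also survives at $n$, so $\Pi_{n+1}\subset\Pi_n$. Hence $\Pi_n$ equals a fixed non-empty set $\Pi$ for $n\gg0$. By Proposition~\ref{prop:loc},
\[
\depth_M(n)=\min_{(j,a)\in\Pi}\big(j+a(n-r)\big)\qquad\text{for }n\gg0.
\]
A minimum of finitely many linear functions eventually agrees with one of them.
\end{proof}

\section{Positive characteristic}

In characteristic $p$, truncated polynomial rings can take the place of the exterior algebras of \S\ref{s:depth}. Counterexamples then exist in degree one.

\begin{theorem}\label{thm:charp}
Let $\bk$ be an algebraically closed field of characteristic $p$ that is not algebraic over $\bF_p$. There is a finitely generated module $M$ over $\Sym(\bV^{\oplus2p})$ such that, for $n\ge2$, the projective dimension of $M(\bk^n)$ is $(p+1)n$ if $n$ is a power of $p$, and $(p+1)n-1$ otherwise.
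\end{theorem}

\begin{proof}
Let $\tau\in\bk$ be transcendental over $\bF_p$, and choose $\alpha,\beta\in\bk$ with $\alpha^{p-1}=\tau$ and $\beta^{p-1}=1+\tau$. Take $r=1$ and
\[
\pi=(z-1)(z-\alpha)(z-\beta),\qquad\theta_1=z,\qquad\phi(f)=f(\beta)-f(\alpha)-f(1).
\]
The resulting admissible function has $g(0)=-1$ and $g((p-1)n)=(1+\tau)^n-\tau^n-1$. The latter vanishes exactly when $n$ is a power of $p$; this sequence goes back to Lech \cite{Le}.

Let $T$ be the quotient of $\Sym(\bV)$ by the ideal generated by the $p$th powers of linear forms. Put $R_{x,m}=\Sym^{m-x}(\bV^{\oplus(p-1)})\otimes T_x$. Then $P_0=\bV^{\oplus(p-1)}$ and $P_1=\bV$, so $A=\Sym(\bV^{\oplus2p})$. Let $M$ be the module given by Theorem~\ref{thm:key}.

Put $n'=(p-1)n$. Then $P_0(\bk^n)$ has dimension $n'$, and $T_x(\bk^n)\ne0$ exactly when $x\le n'$. The proof of Theorem~\ref{thm:main}(a) therefore applies with $n'$ in place of $n$. It shows that $M(\bk^n)$ has depth $n'$ if $g(n')=0$, and depth $n'+1$ otherwise. The result follows from \eqref{eq:AB}.
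\end{proof}

\begin{thebibliography}{BDES}

\bibitem[BDES]{BDES} A.~Bik, J.~Draisma, R.~H. Eggermont, A.~Snowden. The geometry of polynomial representations. \emph{Int. Math. Res. Not. IMRN} (2023), no.~16.

\bibitem[BDR]{BDR} A.~Blatter, J.~Draisma, F.~Rupniewski. Implicitisation and parameterisation in polynomial functors. \emph{Found. Comput. Math.} {\bf 24} (2024).

\bibitem[BR]{BR} A.~Berele, A.~Regev. Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. \emph{Adv. Math.} {\bf 64} (1987).

\bibitem[CS]{CS} S.~D. Cutkosky, V.~Srinivas. On a problem of Zariski on dimensions of linear systems. \emph{Ann. of Math.} {\bf 137} (1993).

\bibitem[Dr]{Dr} J.~Draisma. Topological Noetherianity of polynomial functors. \emph{J. Amer. Math. Soc.} {\bf 32} (2019).

\bibitem[Ga]{Ga} K.~Ganapathy. Resolutions of symmetric ideals via stratifications of derived categories. arXiv:2407.16071.

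\bibitem[GW]{GW} S.~Goto, K.~Watanabe. On graded rings, I. \emph{J. Math. Soc. Japan} {\bf 30} (1978).

\bibitem[Le]{Le} C.~Lech. A note on recurring series. \emph{Ark. Mat.} {\bf 2} (1953).

\bibitem[LNNR]{LNNR} D.~V. Le, U.~Nagel, H.~D. Nguyen, T.~R\"omer. Codimension and projective dimension up to symmetry. \emph{Math. Nachr.} {\bf 293} (2020). arXiv:1809.06877.

\bibitem[LW]{LW} J.~M. Landsberg, J.~Weyman. On the ideals and singularities of secant varieties of Segre varieties. \emph{Bull. Lond. Math. Soc.} {\bf 39} (2007).

\bibitem[Ma]{Ma} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem[MP]{MP} J.~McCullough, I.~Peeva. Counterexamples to the Eisenbud--Goto regularity conjecture. \emph{J. Amer. Math. Soc.} {\bf 31} (2018).

\bibitem[NSS]{NSS} R.~Nagpal, S.~V Sam, A.~Snowden. Noetherianity of some degree two twisted commutative algebras. \emph{Selecta Math.} {\bf 22} (2016). arXiv:1501.06925.

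\bibitem[Oe]{Oe} L.~Oeding. Are all secant varieties of Segre products arithmetically Cohen--Macaulay? Preprint, 2016.

\bibitem[SS1]{expos} S.~V Sam, A.~Snowden. Introduction to twisted commutative algebras. arXiv:1209.5122.

\bibitem[SS2]{SS} S.~V Sam, A.~Snowden. A note on projective dimension over twisted commutative algebras. Preprint, 2022.

\bibitem[We]{We} J.~Weyman. \emph{Cohomology of Vector Bundles and Syzygies}. Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
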